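\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Mat}{\mathsf{M}}

\title{The Complete Laws Relating\\ Stable Matchings of Nearby Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mai and Vazirani asked how the stable matchings of nearby instances are related, and what happens when several errors occur together. We answer this for any number of instances and errors, both for who gets matched and for the shape of the lattices.

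Our main result lists all constraints on who gets matched. Suppose some agents are observed in several scenarios, which differ in who takes part. Up to replicating the observed agents, the outcomes can arise from a stable matching instance if and only if they satisfy one explicit inequality for each submodular function on the set of scenarios. The classical comparative statics are special cases. New laws appear at four scenarios.

These laws limit reductions to stable matching. No gadget of any size simulates a hospital that chooses a spanning tree of $K_4$ greedily, with one edge offered twice. The obstruction is the failure of Ingleton's inequality for the V\'amos function. The greedy rules over a binary matroid can all be simulated if and only if the matroid has no $M(K_4)$ minor.

The shapes of the lattices, in contrast, are unconstrained. Any $2^k$ finite distributive lattices are the lattices of a single instance under $2^k$ combinations of $2k$ fixed adjacent swaps.
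\end{abstract}

\section{Introduction}

The stable matchings of one instance have been well understood since the work that followed Gale and Shapley \cite{GS62}: they form a distributive lattice, and they all match the same agents \cite{GI89}. Much less is known about how the solutions of different instances constrain one another. The classical results compare two instances. For example, when a boy enters the market, no unmatched boy becomes matched, and the effect on the set of matched agents is confined to one further agent \cite{KC82,GSo85,BRR97}.

Mai and Vazirani \cite{MV18} met this issue while looking for stable matchings that survive an error in the input. They described the matchings common to two instances that differ by one upward shift. They then proposed the relationship between nearby instances as a subject in its own right, and asked about simultaneous errors. Later work describes the common stable matchings under larger changes \cite{GMRV18,GMRV26}. But nearby instances often have no stable matching in common, and the basic question remains: \emph{which combinations of outcomes can a family of related instances have?}

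We study this question in the following model. There is a finite set $S$ of \emph{scenarios} and a finite set $O$ of \emph{observed} boys and girls. A \emph{record} $R$ gives, for each $a\in O$, the set $P_a\subseteq S$ of scenarios in which $a$ is present and the set $N_a\subseteq P_a$ in which $a$ is matched. Consider an instance whose agents include $O$; its other agents are \emph{hidden}. In scenario $s$ we delete the observed agents who are absent. The instance \emph{explains} $R$ if, for every $s$, the stable matchings of what remains match exactly those $a\in O$ with $s\in N_a$. Errors in preference lists also fit this model; see Section~\ref{sec:model}. For a positive integer $K$, the record $KR$ has $K$ copies of each observed agent.

For an observed boy $b$ and an observed girl $g$, put
\begin{equation}\label{eq:inout}
\In(b)=P_b,\quad \Out(b)=P_b\setminus N_b,\qquad
\In(g)=S\setminus P_g,\quad \Out(g)=(S\setminus P_g)\cup N_g .
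\end{equation}
Let $d(s)$ be the number of observed boys matched in scenario $s$ minus the number of observed girls matched in it. For a set function $\rho$ on $S$, let $\hat\rho$ be its Lov\'asz extension, recalled in Section~\ref{sec:uncross}. Here is the main theorem.

\begin{theorem}\label{thm:main}
Some multiple $KR$ of a record $R$ is explained by an instance if and only if
\begin{equation}\label{eq:law}
\sum_{a\in O}\rho(\Out(a))+\hat\rho(d)\ \le\ \sum_{a\in O}\rho(\In(a))
\end{equation}
for every submodular function $\rho:2^S\to\mathbb R$ with $\rho(\emptyset)=0$. In that case the instance can be chosen with all lists of length at most three.
\end{theorem}

Theorem~\ref{thm:exact} gives an exact criterion for $K=1$.

A common way to handle a complicated participant in a market is to replace it by a gadget of ordinary agents. Cloning the seats of a hospital is the simplest example. Theorem~\ref{thm:main} limits all such constructions. A \emph{choice rule} $C$ on a set $D$ of doctors selects $C(X)\subseteq X$ from each $X\subseteq D$. Its record has the doctors as observed boys and one scenario for each $X$, in which $X$ is present and $C(X)$ is matched. An instance \emph{simulates} $C$ if it explains this record.

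In a \emph{greedy rule over a matroid} $\Mat$, each doctor is assigned an element of $\Mat$, and several doctors may share an element. The doctors of $X$ are scanned in a fixed priority order. A doctor is kept if his element is not spanned by the elements of those already kept. The basic theory of stable matching extends to such rules \cite{Fle03}, so one might expect them to reduce to the one-to-one case.

\begin{theorem}\label{thm:matroid}
For a binary matroid $\Mat$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every greedy rule over $\Mat$ is simulated by some instance.
\item[(ii)] For every greedy rule over $\Mat$, some multiple of its record is explained by an instance.
\item[(iii)] $\Mat$ has no $M(K_4)$ minor.
\end{enumerate}
For $\Mat=M(K_4)$, seven doctors and four scenarios already witness the failure of (ii).
\end{theorem}

Our last result concerns the lattices themselves.

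\begin{theorem}\label{thm:lattices}
Let $(L_x)_{x\in\{0,1\}^k}$ be any finite distributive lattices. There is an instance $A$ with girls $h_1,\dots,h_{2k}$, each having a list of length two, with the following property. Let $A_x$ be obtained by swapping the two entries on the lists of $h_i$ and $h_{k+i}$, for every $i$ with $x_i=1$. Then the lattice of stable matchings of $A_x$ is isomorphic to $L_x$, for every $x$.
\end{theorem}

So $2^k$ bits can be needed just to say which combinations of $2k$ given swaps leave a unique stable matching.

\subsection{Overview of results and technical ideas}

We treat all scenarios at once. Each position in each preference list is labelled by a set of scenarios. Stability then becomes a local rule: an edge receives a label $X$ from its boy and a label $Y$ from its girl, and passes on $X\cap Y$ and $X\cup Y$. This \emph{uncrossing} cannot increase the sum of a submodular function. Summing over the edges, all intermediate labels cancel and (\ref{eq:law}) remains (Section~\ref{sec:structure}).

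For the converse, Farkas' lemma writes a multiple of the record as a formal sum of uncrossings. These uncrossings need not admit an order in which they can be carried out, because a set may be needed before it has been produced. An instance, however, may contain cycles. We make one edge for each uncrossing and connect each produced set to a place where it is needed. This gives one stable matching in each scenario. One is enough, since all stable matchings match the same agents (Section~\ref{sec:converse}).

In Section~\ref{sec:choice} we take the four triangles of $K_4$ as scenarios. Inequality (\ref{eq:law}) then becomes exactly Ingleton's inequality, which some submodular functions violate. The positive half of Theorem~\ref{thm:matroid} is an ascending auction. We also show that three scenarios never give such an obstruction.

In Section~\ref{sec:lattices} the first $k$ swaps force a girl's partner to lie at or above the level whose binary digits are $x$. The other $k$ swaps force it to lie at or below that level. This level then freezes all but one of $2^k$ disjoint sub-instances.

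\subsection{Related work}

The description of stable matchings as fixed points of a network of two-input gates is due to Subramanian \cite{Sub94}; see also \cite{MS92,Fed92,CFL14}. Lemma~\ref{lem:labels} is that description, applied to all scenarios together.

The closest precedent for Theorem~\ref{thm:main} is in circuit complexity. Submodular measures give lower bounds for acyclic comparator circuits \cite{RPRC16}. Robere and Zuiddam \cite{RZ21} showed that they are dual to the amortized cost of such circuits, and to circuits that borrow and return ``catalyst'' functions. We use the same duality. What we add is that a stable matching instance supplies its own catalysts, so the duality characterizes the instances themselves. Formal sums of uncrossings also occur as imsets \cite{Stu05} and as certificates that a partial function has no submodular extension \cite{SV14}.

The revealed-preference theory of matching \cite{Ech08,ELSY13} asks which observed matchings are stable for some preferences. In our setting participation varies, and part of the market is hidden.

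Hatfield and Milgrom \cite{HM05} asked whether all gross substitutes valuations come from assignment markets with endowments. Ostrovsky and Paes Leme \cite{OPL15} answered negatively, using $M(K_4)$. Their argument concerns optimal assignments with money. Theorem~\ref{thm:matroid} concerns ordinal gadgets, whose outcomes need not optimize anything. Faenza and Zhang \cite{FZ20} showed by counting that substitutable choice rules have no short descriptions in general; our impossibility holds with no bound on size. Our four-scenario example was suggested by a theorem of \v{Z}ivn\'y, Cohen and Jeavons \cite{ZCJ09}. They separate graph cuts from general submodular functions of four variables, using a map on five bits that preserves Hamming weight.

Blair \cite{Bla84} proved that every finite distributive lattice is a lattice of stable matchings, and Theorem~\ref{thm:lattices} uses his result. Gonczarowski and Thomas \cite{GT24} bound the number of bits needed to describe the effect of one agent's entire list on deferred acceptance.

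\subsubsection{Errors in lists and errors in participation}\label{sec:model}

Each kind of error can be expressed by the other. An agent whose list varies with the scenario can be replaced by several agents, one for each list, who are present in disjoint sets of scenarios. Conversely, to control the presence of a boy $b$, put a new girl at the top of his list and give her one other suitor, who lists only her. Then $b$ reaches the rest of the market exactly when she ranks him second. So one adjacent swap, the simplest error considered in \cite{MV18}, switches $b$ on or off. Girls are handled symmetrically.

\section{Preliminaries}

\subsection{The stable matching problem and its lattice}

An \emph{instance} is a finite simple bipartite graph on boys and girls, in which each agent strictly ranks the incident edges. Being unmatched is worst. An edge \emph{blocks} a matching if both its ends prefer it to their situation in the matching. A matching is \emph{stable} if no edge blocks it.

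We use three standard facts \cite{GI89}. A stable matching exists. All stable matchings match the same agents. Ordered by the boys' preferences, the stable matchings of an instance $A$ form a distributive lattice $\Lc_A$. One extreme of this lattice gives every boy his best stable partner, and the other does the same for every girl.

\subsection{Parallel edges can be removed}

A \emph{multi-instance} is defined in the same way, but may have parallel edges. Let $b$ be a boy with list $e_1,\dots,e_r$, best first, where $r\ge2$. To \emph{split} $b$, replace him by boys $b_1,\dots,b_r$ and add girls $f_1,\dots,f_{r-1}$. Boy $b_j$ takes over the edge $e_j$ and has the list $f_{j-1},e_j,f_j$, omitting terms that do not exist. Girl $f_j$ has the list $b_j,b_{j+1}$.

\begin{lemma}\label{lem:split}
Restriction to the old edges is an order isomorphism from the stable matchings after splitting to those before. Boy $b$ is unmatched exactly when $b_r$ is.
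\end{lemma}

\begin{proof}
Take a stable matching after splitting. Each $f_j$ is matched, being the first choice of $b_{j+1}$. So exactly one boy $b_i$ is not matched to one of these girls, and the matching contains $b_jf_j$ for $j<i$ and $b_{j+1}f_j$ for $j\ge i$. If $i<r$ it contains $e_i$, since otherwise $b_if_i$ blocks. These patterns correspond to the possible situations of $b$: he uses some $e_i$, or he is unmatched.

In a matching of this form no edge at $f_j$ blocks. For $j<i$ she has her first choice, and for $j\ge i$ the boy $b_j$ prefers his situation to her. Also, $b_j$ prefers $e_j$ to his situation exactly when $b$ does. So the matching is stable if and only if its restriction is. Finally, as $b$ moves down his list, every $b_j$ becomes weakly worse off and at least one becomes strictly worse off.
\end{proof}

Splitting every boy with at least two edges removes all parallel edges and leaves the old girls' rankings of edges unchanged. In particular, the three standard facts hold for multi-instances.

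\subsection{Submodular functions and uncrossing}\label{sec:uncross}

We work in the free abelian group with one generator $[X]$ for each nonempty $X\subseteq S$, and put $[\emptyset]=0$. An \emph{uncrossing} is an element
\[
u(X,Y)=[X]+[Y]-[X\cap Y]-[X\cup Y].
\]
Let $\Uc$ be the set of finite sums of uncrossings, repetitions allowed. A function $\rho:2^S\to\mathbb R$ with $\rho(\emptyset)=0$ extends linearly to the group. It is submodular exactly when it is nonnegative on $\Uc$.

For $d:S\to\mathbb Z$, choose an integer $c\ge0$ with $d+c\ge0$, and define
\[
\Lambda(d)=\sum_{t\ge1}\big[\{s: d(s)+c\ge t\}\big]-c\,[S].
\]
This does not depend on $c$, and $\Lambda(Kd)=K\Lambda(d)$. The Lov\'asz extension is $\hat\rho(d)=\rho(\Lambda(d))$.

\begin{lemma}\label{lem:sort}
If the indicator functions of $W_1,\dots,W_r\subseteq S$ sum to $w$, then $\sum_i[W_i]-\Lambda(w)\in\Uc$.
\end{lemma}

\begin{proof}
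Repeatedly replace two incomparable sets by their intersection and union. Each step subtracts an uncrossing, preserves $w$, and increases $\sum_i|W_i|^2$. So the process ends with a chain, whose nonempty members are the level sets of $w$.
\end{proof}

To a record $R$ we associate the element
\[
\delta(R)=\sum_{a\in O}\big([\In(a)]-[\Out(a)]\big)-\Lambda(d).
\]
Inequality (\ref{eq:law}) says that $\rho(\delta(R))\ge0$. Note that $\delta(KR)=K\delta(R)$.

\section{Structural Results}\label{sec:structure}

Fix a multi-instance and a presence set $P_a\subseteq S$ for each agent. Hidden agents have $P_a=S$. Let $A_s$ be the multi-instance on the agents present in scenario $s$. Given a matching of each $A_s$, let $N_a$ be the set of scenarios in which $a$ is matched, and define $\In(a)$ and $\Out(a)$ by (\ref{eq:inout}) for all agents.

\subsection{Stable matchings of all scenarios form a labelling}

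A \emph{labelling} gives an agent $a$ with $r$ edges the labels $a^0,a^1,\dots,a^r\subseteq S$, where $a^0=\In(a)$. Let $e$ be the $i$-th edge on the list of boy $b$ and the $j$-th edge on the list of girl $g$. Write $X_e=b^{i-1}$ and $Y_e=g^{j-1}$. The labelling is \emph{consistent} if, for every such edge,
\begin{equation}\label{eq:gate}
b^i=X_e\cap Y_e,\qquad g^j=X_e\cup Y_e .
\end{equation}

\begin{lemma}\label{lem:labels}
Consistent labellings correspond to families $(M_s)_{s\in S}$ in which each $M_s$ is a stable matching of $A_s$. The correspondence is $M_s=\{e: s\in X_e\setminus Y_e\}$. The last label of each agent $a$ is $\Out(a)$.
\end{lemma}

\begin{proof}
Fix $s$ and a set $M_s$ of edges. Call an agent \emph{open at $e$} if the agent is present and has no edge of $M_s$ that it prefers to $e$. We claim that $M_s$ is a stable matching of $A_s$ if and only if
\begin{equation}\label{eq:open}
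e\in M_s\iff\text{both ends of $e$ are open at $e$.}
\end{equation}
Indeed, (\ref{eq:open}) allows no edge at an absent agent, no second edge at any agent, and no blocking edge. Conversely, both ends of an edge of a stable matching are open at it, and any other edge with two open ends would block.

Given stable matchings $M_s$, let $b^i$ be the set of scenarios in which $b$ is present and uses none of his first $i$ edges. Let $g^j$ be the set in which $g$ is absent or uses one of her first $j$ edges. Then $b$ is open at $e$ exactly when $s\in X_e$, and $g$ is open at $e$ exactly when $s\notin Y_e$. By (\ref{eq:open}), $e$ is used in exactly the scenarios $X_e\setminus Y_e$. Removing these from $X_e$ and adding them to $Y_e$ gives (\ref{eq:gate}). The last labels are the sets $\Out(a)$.

Conversely, given a consistent labelling, define $M_s$ as in the statement. By (\ref{eq:gate}), the boy's label loses $s$ at $e$, and the girl's label gains $s$ at $e$, exactly when $e\in M_s$. By induction along each list, the labels have the meaning just described. So (\ref{eq:open}) holds.
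\end{proof}

\subsection{An explained record is a sum of uncrossings}

By (\ref{eq:gate}), $u(X_e,Y_e)=([b^{i-1}]-[b^i])+([g^{j-1}]-[g^j])$. Summing over all edges telescopes along every list, and gives
\begin{equation}\label{eq:identity}
\sum_{e}u(X_e,Y_e)=\sum_{\text{all agents }a}\big([\In(a)]-[\Out(a)]\big).
\end{equation}

\begin{proposition}\label{prop:necessary}
If a multi-instance explains $R$, then $\delta(R)\in\Uc$.
\end{proposition}

\begin{proof}
Choose a stable matching in each scenario. Let $H$ be the set of hidden agents and $c$ the number of hidden boys. A hidden boy has $\In=S$ and a hidden girl has $\In=\emptyset$. So (\ref{eq:identity}) reads
\[
\sum_{a\in O}\big([\In(a)]-[\Out(a)]\big)=\sum_e u(X_e,Y_e)+\sum_{a\in H}[\Out(a)]-c\,[S].
\]
The number of $a\in H$ with $s\in\Out(a)$ is $c$, minus the number of matched hidden boys, plus the number of matched hidden girls. Equally many boys and girls are matched in total, so this number is $c+d(s)$. Since $\Lambda(d)=\Lambda(d+c)-c[S]$, we get
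\[
\delta(R)=\sum_e u(X_e,Y_e)+\Big(\sum_{a\in H}[\Out(a)]-\Lambda(d+c)\Big).
\]
This lies in $\Uc$ by Lemma~\ref{lem:sort}.
\end{proof}

The case of two scenarios shows how the familiar facts arise. Call an edge \emph{twisted} if it is used in one scenario while, in the other, each of its ends is absent or strictly better off.

\begin{corollary}
Let $|S|=2$, and suppose $k$ agents are present in exactly one scenario. For any two stable matchings, one from each scenario,
\[
2\cdot\#\{\text{twisted edges}\}+\#\{a:|\Out(a)|=1\}=k .
\]
\end{corollary}

\begin{proof}
Apply to (\ref{eq:identity}) the function $\rho$ that is $1$ on singletons and $0$ elsewhere. Then $\rho(u(X_e,Y_e))=2$ if $X_e$ and $Y_e$ are different singletons, which means that $e$ is twisted. Otherwise it is $0$.
\end{proof}

For $k=0$ this says that all stable matchings match the same agents, and that the two ends of a matched edge cannot both gain in another stable matching. For $k=1$ it says that the arrival of one agent affects the set $\Out$ of exactly one agent.

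\section{Building an Instance from the Inequalities}\label{sec:converse}

\begin{theorem}\label{thm:exact}
For a record $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] A multi-instance explains $R$.
\item[(b)] $\delta(R)\in\Uc$.
\item[(c)] An instance with lists of length at most three explains $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{prop:necessary}. Assume (b), say $\delta(R)=\sum_{v\in V}u(X_v,Y_v)$ for a finite index set $V$. Choose $c\ge0$ with $d+c\ge0$, and let $D_1,\dots,D_m$ be the nonempty sets $\{s:d(s)+c\ge t\}$ for $t=1,2,\dots$. Then
\begin{equation}\label{eq:balance}
\sum_{a\in O}[\In(a)]+c[S]+\sum_{v}\big([X_v\cap Y_v]+[X_v\cup Y_v]\big)
=\sum_{a\in O}[\Out(a)]+\sum_t[D_t]+\sum_v\big([X_v]+[Y_v]\big).
\end{equation}

\emph{Agents.} We create hidden agents, each of which may \emph{demand} one set and may \emph{supply} one set.
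\begin{itemize}
\item For each $v\in V$, create a boy and a girl joined by an edge. The boy demands $X_v$ and supplies $X_v\cap Y_v$. The girl demands $Y_v$ and supplies $X_v\cup Y_v$.
\item For each $a\in O$, create an agent $a^*$ of the opposite sex, joined to $a$ by an edge. This is the only edge of $a$. The agent $a^*$ demands $\Out(a)$ and supplies $\In(a)$.
\item Create $c$ boys who supply $S$ and demand nothing. For each $t$, create a girl who demands $D_t$ and supplies nothing.
\end{itemize}
Call the edges created so far \emph{core} edges. By (\ref{eq:balance}), each nonempty set is supplied as often as it is demanded. Add girls who only supply $\emptyset$, or only demand $\emptyset$, until the same holds for $\emptyset$. Pair each supply with a demand for the same set.

\emph{Links.} Join each supplier to the paired demander by a path of three or four edges through new hidden agents, choosing the length so that the sexes alternate. Direct the path from supplier to demander. Every agent ranks its incoming link edge first, its core edge next, and its outgoing link edge last, omitting those it does not have. The graph is simple and all lists have length at most three.

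\emph{A consistent labelling.} Each agent $a$ has first label $\In(a)$. On a link that carries the set $W$, give the head of each edge the label $W$ after that edge. Give the tail the label $\emptyset$ after that edge if the tail is a boy, and $S$ if it is a girl. After a core edge, give each hidden end the set it supplies, and give an observed end $a$ the set $\Out(a)$. Then every supplier has its supplied set as the label just before its outgoing link edge. This includes the boys who only supply $S$ and the girls who only supply $\emptyset$, for whom it is the first label.

We check (\ref{eq:gate}) on each edge.
\begin{itemize}
\item A link edge from a boy to a girl is first on her list. So $(X_e,Y_e)=(W,\emptyset)$, and the new labels are $\emptyset$ for him and $W$ for her.
\item A link edge from a girl to a boy is first on his list. So $(X_e,Y_e)=(S,W)$, and the new labels are $W$ for him and $S$ for her.
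\item The core edge of $v$ has $(X_e,Y_e)=(X_v,Y_v)$, and the new labels are the two supplied sets.
\item If $a$ is an observed boy, his edge has $(X_e,Y_e)=(\In(a),\Out(a))$, where $\Out(a)\subseteq\In(a)$. He gets $\Out(a)$ and $a^*$ gets $\In(a)$.
\item If $a$ is an observed girl, her edge has $(X_e,Y_e)=(\Out(a),\In(a))$, where $\In(a)\subseteq\Out(a)$. She gets $\Out(a)$ and $a^*$ gets $\In(a)$.
\end{itemize}
By Lemma~\ref{lem:labels} we obtain a stable matching in every scenario. Each observed agent ends with the prescribed set $\Out(a)$, and so is matched in exactly the scenarios $N_a$. All stable matchings of a scenario match the same agents, so the instance explains $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exact}, some $KR$ is explained if and only if $K\delta(R)\in\Uc$ for some $K\ge1$. This holds if and only if $\delta(R)$ is a nonnegative rational combination of uncrossings. By Farkas' lemma, that is equivalent to $\rho(\delta(R))\ge0$ for every linear functional $\rho$ that is nonnegative on all uncrossings. These functionals are the submodular functions with $\rho(\emptyset)=0$.
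\end{proof}

The proof is effective. A linear program of size $2^{O(|S|)}$ returns either a violated inequality or the multiplicities of the uncrossings from which the instance is built.

{\bf Remark.} Up to sign, the elements of $\Uc$ are the \emph{combinatorial imsets} of \cite{Stu05}. The integer vectors with a positive multiple in $\Uc$ are the \emph{structural imsets}. The two classes coincide for $|S|\le4$ \cite{Stu05} and differ for $|S|=5$ \cite{HMSSW08}. Every structural imset is $\delta(R)$ for some record with $d=0$: use a boy with $P_b=N_b=X$ for a term $[X]$, and a girl with $P_g=S$ and $N_g=X$ for a term $-[X]$. So one can take $K=1$ in Theorem~\ref{thm:main} for up to four scenarios, but not always for five.

\section{Which Choice Rules Reduce to Stable Matching}\label{sec:choice}

An instance that explains a record also explains its restriction to any subset of the scenarios. So a few scenarios can rule out every simulation.

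\subsection{Four scenarios that no instance explains}

Number the triangles of $K_4$ by $1,2,3,4$. Each edge lies in exactly two triangles, and we name the edge by that pair. Triangle $s$ then consists of the three edges whose names contain $s$. Take one doctor for each edge, and a second doctor $13'$ for the edge $13$. The priority order, best first, is
\[
12,\ 13,\ 23,\ 14,\ 24,\ 34,\ 13'.
\]
In scenario $s$ the doctors present are $34$, $13'$, and the three unprimed doctors of triangle $s$. The greedy rule gives the following outcomes.

\begin{center}
\begin{tabular}{c|l|l|c}
$s$ & kept & rejected & $d(s)$\\ \hline
1 & $12,\ 13,\ 34$ & $14,\ 13'$ & 3\\
2 & $12,\ 23,\ 34$ & $24,\ 13'$ & 3\\
3 & $13,\ 23$ & $34,\ 13'$ & 2\\
4 & $14,\ 24,\ 13'$ & $34$ & 3
\end{tabular}
\end{center}

\begin{lemma}\label{lem:k4}
No multiple of this record is explained by an instance.
\end{lemma}

\begin{proof}
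Write sets of scenarios as strings. The sets $\In$ are $12,13,23,14,24$ and two copies of $S$. The nonempty sets $\Out$ are $1$, $2$, $34$ and $123$. Also $\hat\rho(d)=2\rho(S)+\rho(124)$. So (\ref{eq:law}) becomes
\begin{equation}\label{eq:ingleton}
\rho(1)+\rho(2)+\rho(34)+\rho(123)+\rho(124)\ \le\ \rho(12)+\rho(13)+\rho(14)+\rho(23)+\rho(24).
\end{equation}
This is Ingleton's inequality \cite{Ing71}. Let $\rho$ be the V\'amos function. It is $0$ on $\emptyset$, $2$ on singletons, $3$ on all pairs except $34$, and $4$ on all other sets.

To see that $\rho$ is submodular, it suffices to check $\rho(U+i)+\rho(U+j)\ge\rho(U)+\rho(U+i+j)$ for distinct $i,j\notin U$. For $|U|=0,1,2$ the left side is at least $4,6,8$ respectively, and the right side is at most $4,6,8$. But the two sides of (\ref{eq:ingleton}) are $16$ and $15$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

{\bf Remark.} Replication does not even give approximate simulation. The V\'amos function has all its marginal values in $[0,2]$. Changing the fate of one doctor in one scenario moves $\rho(\Out)$ and $\hat\rho(d)$ by at most $2$ each, in opposite directions. So every instance gets at least $K/2$ of the fates in the $K$-fold record wrong.

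\subsection{Gammoids can be simulated}

We use two facts from matroid theory \cite{Oxl11}. Every gammoid is a contraction of a transversal matroid. Every binary matroid with no $M(K_4)$ minor is a gammoid. The next construction is the usual ascending auction \cite{KC82,DGS86}.

\begin{lemma}\label{lem:gammoid}
Given a gammoid on the set $D$ of doctors and any priority order, the greedy rule is simulated by an instance.
\end{lemma}

\begin{proof}
Write the gammoid as $T/Z$, where $T$ is a transversal matroid on $D\cup Z$. By deleting elements of $Z$ we may assume that $Z$ is independent. Treat the elements of $Z$ as hidden doctors who have priority over all of $D$. The greedy set of $X\cup Z$ in $T$ consists of $Z$ and the greedy set of $X$ in $T/Z$. So it suffices to reproduce the greedy rule of $T$.

Let $T$ be presented by a bipartite graph between doctors and $m$ seats. The seats are our hidden girls. Give the doctors distinct \emph{budgets} $w_i$, which are positive multiples of $m+1$ and increase with priority. For each adjacent doctor $i$ and seat $\sigma$, and each \emph{price} $p\in\{0,\dots,w_i\}$, create an edge $(i,\sigma,p)$. Doctors prefer lower prices and seats prefer higher prices. Break ties arbitrarily.

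Take a stable matching in any scenario. Let $p(\sigma)$ be the price at which seat $\sigma$ is matched, or $-1$ if it is unmatched. Let $\sigma$ be adjacent to a present doctor $i$.
\begin{itemize}
\item If $i$ is unmatched, then $p(\sigma)\ge w_i$. Otherwise $(i,\sigma,w_i)$ blocks.
\item If $i$ is matched at price $p\ge1$, then $p(\sigma)\ge p-1$. Otherwise $(i,\sigma,p-1)$ blocks.
\end{itemize}
Let $i$ be present and unmatched, and consider the alternating paths from $i$ in the presentation. Each passes through at most $m$ seats. So every seat they reach has price at least $w_i-m+1>0$, and is therefore matched. Its doctor $j$ has $w_j\ge w_i-m+1$, and so has higher priority than $i$.

Let $J$ be the set of these doctors. Then $J$ is independent, while $J+i$ has only $|J|$ neighbouring seats. So $J$ spans $i$. Thus the matched doctors form an independent set, and every other present doctor is spanned by matched doctors of higher priority. This characterizes the greedy set.

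We have found a multi-instance that explains the record. Theorem~\ref{thm:exact} gives an instance that does so.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Trivially (i) implies (ii).

Suppose (iii) fails. Then $\Mat/Z$ has $M(K_4)$ as a restriction, for some independent set $Z$. Take the seven doctors of Lemma~\ref{lem:k4}. Add one doctor for each element of $Z$, with top priority and present in all four scenarios. The added doctors are always kept, and the other outcomes are as in the table. Each added doctor contributes $\rho(S)$ to both sides of (\ref{eq:law}), so the inequality still fails. Hence (ii) fails.

Suppose (iii) holds, and take a greedy rule over $\Mat$. The matroid on its doctors arises from $\Mat$ by deleting elements and adding parallel copies. It is binary and has no $M(K_4)$ minor, so it is a gammoid. Lemma~\ref{lem:gammoid} gives (i).
\end{proof}

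\subsection{Three scenarios are never enough}

Write $\bar C(X)=X\setminus C(X)$. A choice rule is \emph{substitutable and size monotone} if $X\subseteq X'$ implies both $\bar C(X)\subseteq\bar C(X')$ and $|C(X)|\le|C(X')|$. These are the classical comparative statics, and greedy rules satisfy them. So Lemma~\ref{lem:k4} shows that (\ref{eq:law}) does not follow from them. On three scenarios it does.

\begin{proposition}
Let $C$ be substitutable and size monotone. The restriction of its record to any three sets $X_1,X_2,X_3$ satisfies (\ref{eq:law}) for every submodular $\rho$ with $\rho(\emptyset)=0$.
\end{proposition}

\begin{proof}
For modular $\rho$, (\ref{eq:law}) holds with equality. Let $T\subseteq S$ be nonempty, and put $\rho^+_T(U)=\mathbf 1[U\cap T\ne\emptyset]$ and $\rho^-_T(U)=-\mathbf 1[T\subseteq U]$. For these two functions, (\ref{eq:law}) says
\[
\Big|\bigcup_{s\in T}\bar C(X_s)\Big|+\max_{s\in T}|C(X_s)|\le\Big|\bigcup_{s\in T}X_s\Big|,
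\qquad
\Big|\bigcap_{s\in T}\bar C(X_s)\Big|+\min_{s\in T}|C(X_s)|\ge\Big|\bigcap_{s\in T}X_s\Big|.
\]
The first follows by comparing each $X_s$ with the union, and the second by comparing it with the intersection.

Now write a submodular $\rho$ as a multilinear polynomial in the indicators $z_1,z_2,z_3$:
\[
\rho=\text{(linear terms)}+\sum_{i<j}\alpha_{ij}z_iz_j+\alpha z_1z_2z_3 .
\]
Submodularity gives $\alpha_{ij}\le0$ and $\alpha_{ij}+\alpha\le0$. If $\alpha\le0$, then $\rho$ is a modular function plus a nonnegative combination of the $\rho^-_T$. If $\alpha>0$, the same is true of $\rho-\alpha\rho^+_S$, which has no cubic term and has quadratic coefficients $\alpha_{ij}+\alpha$.
\end{proof}

\section{The Lattices of Nearby Instances Are Arbitrary}\label{sec:lattices}

We now prove Theorem~\ref{thm:lattices}. Put $T=2^k-1$, and identify $x\in\{0,1\}^k$ with the integer $\sum_i2^{i-1}x_i$. By Blair's theorem \cite{Bla84}, for each $w\in\{0,\dots,T\}$ there is an instance $I_w$ with lattice $L_w$ whose stable matchings are perfect. We take disjoint copies of these and call them \emph{blocks}.

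It suffices to construct a multi-instance. Splitting the boys then gives an instance, with the same lattices and the same swaps, by Lemma~\ref{lem:split}.

\subsection{The construction}

Besides the blocks there are girls $g_0,\dots,g_{2k}$ and $h_1,\dots,h_{2k}$, a boy $z$, and boys $b_{j,a}$ for $1\le j\le2k$ and $a\in\{0,1\}$. For $1\le i\le k$ define
\[
c_{i,a}=a\,2^{i-1},\qquad c_{k+i,a}=(1-a)\,2^{i-1}.
\]
The boys $b_{j,a}$ rank edges by \emph{cost}, lower being better. The girls $g_j$ rank edges by \emph{value}, higher being better. Ties are broken arbitrarily. There are four kinds of new edges.

\begin{itemize}
\item \emph{Switch edges.} Girl $h_j$ is the first choice of both $b_{j,0}$ and $b_{j,1}$. In $A$ she prefers $b_{j,1}$.
\item \emph{Home edges.} For each \emph{level} $t\in\{0,\dots,T\}$, join $b_{j,a}$ to $g_{j-1}$ by an edge of cost $t$ and value $t$. Join $z$ to $g_{2k}$ by a single edge of value $T$.
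\item \emph{Probe edges.} For each $t\in\{0,\dots,T\}$, join $b_{j,a}$ to $g_j$ by an edge of cost $t-\frac12$ and value $t+c_{j,a}-\frac12$.
\item \emph{Block links.} Join each $b_{k+1,a}$ to every girl of $I_w$ by an edge of cost $w+\frac12$. She ranks these two edges immediately below her best stable partner in $I_w$. Join every boy of $I_w$ to $g_k$ by an edge of value $w-\frac12$. He ranks it immediately below his best stable partner in $I_w$.
\end{itemize}

Fix $x$. In $A_x$, girl $h_j$ and her first choice rank each other first, so they are matched in every stable matching and may be deleted. The boys who remain are $b_i:=b_{i,x_i}$ and $b_{k+i}:=b_{k+i,x_i}$. Write $c_j$ for the increment $c_{j,a}$ of the remaining boy $b_j$. Then
\begin{equation}\label{eq:sums}
c_1+\dots+c_k=x,\qquad c_1+\dots+c_{2k}=T .
\end{equation}

\subsection{The stable matchings of $A_x$}

Call a matching \emph{regular} if it is perfect and uses only home edges and edges inside blocks.

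\begin{lemma}\label{lem:regular}
A regular matching is stable if and only if all of the following hold.
\begin{itemize}
\item Each $g_j$ has an edge of value $c_1+\dots+c_j$.
\item Each block $I_w$ with $w<x$ is in its girl-optimal matching.
\item Each block $I_w$ with $w>x$ is in its boy-optimal matching.
\item The block $I_x$ is in one of its stable matchings.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_j$ be the value of the edge of $g_j$, so that $p_0\ge0$ and $p_{2k}=T$. Boy $b_j$ has cost $p_{j-1}$. No home edge blocks, since its two ends rank the levels in opposite orders.

Boy $b_j$ prefers his probe edge with index $t$ exactly when $t\le p_{j-1}$. Girl $g_j$ prefers it exactly when $t+c_j>p_j$. So no probe edge blocks if and only if $p_j\ge p_{j-1}+c_j$ for all $j$. By (\ref{eq:sums}), this holds if and only if $p_j=c_1+\dots+c_j$ for all $j$, with $p_0=0$. In that case $p_k=x$.

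Assume these equalities. No edge inside a block is blocking if and only if each block is in one of its own stable matchings. Assume this too. Boy $b_{k+1}$ prefers his links to $I_w$ exactly when $w<x$. None of these links blocks if and only if every girl of $I_w$ has her best stable partner. Similarly, $g_k$ prefers her links from $I_w$ exactly when $w>x$. None of those blocks if and only if every boy of $I_w$ has his best stable partner.
\end{proof}

\begin{lemma}\label{lem:allregular}
Every stable matching is regular.
\end{lemma}

\begin{proof}
The sums $c_1+\dots+c_j$ lie in $\{0,\dots,T\}$, so Lemma~\ref{lem:regular} provides a perfect stable matching. Hence every stable matching is perfect.

Suppose a stable matching uses a link at the block $I_w$. This block has equally many boys and girls, and its only outside neighbours are $b_{k+1}$ and $g_k$. So both of them are matched into $I_w$. Then $b_{k+1}$ has cost $w+\frac12$ and $g_k$ has value $w-\frac12$, and their home edge of level $w$ blocks. So no link is used.

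Now $g_0$ can only be matched to $b_1$. Then $g_1$ can only be matched to $b_2$, and so on, until $g_{2k}$ is matched to $z$. So no probe edge is used.
\end{proof}

By Lemmas~\ref{lem:regular} and~\ref{lem:allregular}, the stable matchings of $A_x$ agree outside $I_x$, and on $I_x$ they range over all its stable matchings. Hence $\Lc_{A_x}\cong L_x$, which proves Theorem~\ref{thm:lattices}. The instance has $O(k2^k)$ edges, plus a number proportional to the total size of the blocks.

\section{Discussion}

Theorem~\ref{thm:lattices} shows that the abstract lattices of nearby instances need have nothing in common. What nearby instances do share is the identity (\ref{eq:identity}), and Theorem~\ref{thm:main} shows that it accounts for every constraint on who is matched.

These results are structural. They do not give a faster algorithm for finding robust stable matchings, and the test in Theorem~\ref{thm:main} takes time exponential in the number of scenarios. A record also says only whether an agent is matched. It would be interesting to extend the characterization to records that reveal partners and part of the preferences.

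Two further questions remain. For matroids that are not binary, are the gammoids still the only ones whose greedy rules can all be simulated? And can the $2k$ swaps in Theorem~\ref{thm:lattices} be reduced to $k$?

\end{document}
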